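\documentclass[aps,nofootinbib]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Azimuthal moments: the exact range at one beam energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of Trento azimuthal moments in semi-inclusive lepton
scattering are compatible with one-photon exchange and a positive hadronic
tensor, for a target of any spin and without Rosenbluth separation. The
criterion is a matrix recursion with a sharp finite-step estimate. Its limit is
the smallest longitudinal cross section consistent with the data, for all target
polarizations simultaneously. For the nucleon we give the exact region for the
two longitudinal structure functions in terms of the fifteen measurable moments,
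and show that the optimal lower bound on $\sigma_L/\sigma_T$ has no general
expression in radicals.
\end{abstract}

\maketitle

\section{Definition of the response matrices}
\label{s:def}

We use the angles $\phi_h$, $\phi_S$ and the azimuthal moments of the Trento
conventions~\cite{Trento} for the process
\begin{equation}
\ell(l)+N(P)\to \ell(l')+h(P_h)+X ,
\end{equation}
with $q=l-l'$. Structure functions and the ratio $\eps$ of longitudinal to
transverse photon flux are as in Ref.~\cite{BDGMMS}, and $0<\eps<1$. The
normalization of Ref.~\cite{Trento} places the amplitude of a lone $\sin\phi_h$
modulation between $-1$ and $+1$. Here we find the joint range of all moments
when all harmonics are present. We assume one-photon exchange and a massless
lepton, and make no expansion in $1/Q$ or $\alpha_s$.

Let the target have spin $J$, and set $n=2J+1$. In its rest frame we take the
$z$ axis along $\bm q$ and the $x$ axis along $\bm P_{h\perp}$. The photon has
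two linear polarizations $a=x,y$ and a longitudinal one, $a=0$. The amplitudes
$\mathcal M_a$ map the target spin states to the unobserved final states, and
the hadronic tensor is the $3n\times3n$ matrix with blocks
\begin{equation}
W_{ab}=\mathcal M_a^\dagger \mathcal M_b .
\end{equation}
It is positive semidefinite, $W\ge0$. By reflection symmetry in the $xz$ plane
it commutes with $\operatorname{diag}(1,-1,1)\otimes\Pi$, where
$\Pi=\exp(-i\pi J_y)$. Conversely, any matrix with these two properties comes
from parity conserving amplitudes, for instance from its square root. We call a
set of moments {\em allowed} if it is produced by such a matrix. The words
``exact'' and ``optimal'' refer to this definition; QCD dynamics may restrict
the moments further.

The lepton plane lies at azimuth $-\phi_h$. A lepton of helicity $\lambda=\pm1$
therefore prepares the photon state\footnote{In the Breit frame, with the first
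spatial axis in the lepton plane, the lepton current is proportional to
$(\sinh\chi,\cosh\chi,i\lambda,0)$, where $\eps=\sinh^2\chi/(1+\cosh^2\chi)$.
The sign of $v_0$ is a phase convention for the longitudinal polarization
vector and affects none of the bounds.}
\begin{equation}
v_x=\kappa_+\cos\phi_h+i\lambda\kappa_-\sin\phi_h,\qquad
v_y=-\kappa_+\sin\phi_h+i\lambda\kappa_-\cos\phi_h,\qquad
v_0=\sqrt\eps ,
\end{equation}
with $\kappa_\pm=\sqrt{(1\pm\eps)/2}$. For a target density matrix $\rho$ the
cross section is proportional to $\tr(\rho\Sigma)$, where
$\Sigma=\sum_{ab}v_a^*v_bW_{ab}$. Introducing
\begin{equation}
L=\eps W_{00},\qquad C_a=\sqrt\eps\,W_{a0},\qquad
G_{ab}=W_{ab}+\delta_{ab}L\qquad (a,b=x,y),
\end{equation}
we obtain
\begin{equation}
\begin{split}
\Sigma={}&\tfrac12(G_{xx}+G_{yy})
+\tfrac12\eps\cos2\phi_h\,(G_{xx}-G_{yy})-\eps\sin2\phi_h\,\re G_{xy}
-\lambda\sqrt{1-\eps^2}\,\im G_{xy}\\
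&+\sqrt{2(1+\eps)}\,\bigl(\cos\phi_h\re C_x-\sin\phi_h\re C_y\bigr)
+\lambda\sqrt{2(1-\eps)}\,\bigl(\sin\phi_h\im C_x+\cos\phi_h\im C_y\bigr).
\end{split}
\label{Sigma}
\end{equation}
Here $\re Z=(Z+Z^\dagger)/2$ and $\im Z=(Z-Z^\dagger)/(2i)$. The eight
Hermitian matrices in (\ref{Sigma}) multiply independent functions of $\phi_h$
and $\lambda$. The azimuthal moments at one beam energy thus determine the
$2n\times2n$ matrix $G$ and the $2n\times n$ matrix $C$. They do not measure
$L$. Positivity of $W$ is equivalent to
\begin{equation}
H(L)=\begin{pmatrix}T(L)&C\\ C^\dagger&L\end{pmatrix}\ge0,\qquad
T(L)=G-I_2\otimes L ,
\label{H}
\end{equation}
and the problem is to eliminate $L$ from this condition.\footnote{If the
polarization of a produced hadron of spin $J_h$ is fully analyzed, its spin
index is joined to that of the target. Section~\ref{s:any} then applies with
$n=(2J+1)(2J_h+1)$.} For spin $\frac12$, two of the 18 structure functions are
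contained in $L$. For spin 1~\cite{Cosyn} it contains five of the 41.

We divide all matrices by $F_{UU,T}+\eps F_{UU,L}$, so that $\tr G=2n$ and
\begin{equation}
\bar L\equiv\frac1n\tr L=\frac{\eps R}{1+\eps R},\qquad
R=\frac{F_{UU,L}}{F_{UU,T}} .
\label{R}
\end{equation}

Positivity conditions on separated structure functions have a long
history~\cite{Gourdin,Dmitrasinovic,Artru}. The idea of bounding $R$ by
azimuthal moments at one energy is due to Arens, Nachtmann, Diehl and
Landshoff~\cite{Arens}, and the unpolarized target was treated there and in
Ref.~\cite{Diehl97}. The closest result for a polarized nucleon is that of Diehl
and Sapeta~\cite{DS}, who constrained both longitudinal structure functions by
means of submatrices of $W$. To our knowledge the full problem (\ref{H}) has not
been solved for any polarized target.

\section{Allowed moments for a target of arbitrary spin}
\label{s:any}

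For Hermitian matrices, $L\le L'$ means $L'-L\ge0$. We call $L$ {\em regular}
if $T(L)\ge0$ and the range of $C$ lies in the range of $T(L)$. For regular $L$
we define
\begin{equation}
\Phi(L)=C^\dagger\,T(L)^{+}\,C ,
\end{equation}
where $T^+$ is the Moore--Penrose inverse, equal to $T^{-1}$ when $T>0$.
Consider the recursion
\begin{equation}
L^{(0)}=0,\qquad L^{(k+1)}=\Phi\bigl(L^{(k)}\bigr),
\label{rec}
\end{equation}
which involves only measured quantities. Our main results are the following.
\renewcommand{\theenumi}{\Alph{enumi}}
\renewcommand{\labelenumi}{\theenumi.}
\begin{enumerate}
\item\label{A}
Reflection symmetric data $(G,C)$ are allowed if and only if every $L^{(k)}$ is
regular. In that case the sequence increases to a limit $L_*=\Phi(L_*)$. This
limit is itself a reflection symmetric solution of (\ref{H}), and every other
solution obeys $L\ge L_*$.
\item\label{B}
Let $k\ge1$. Suppose that $L^{(0)},\dots,L^{(k-1)}$ are regular and that
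$T(L^{(k)})\ge0$. Then the data $(G,\theta_kC)$ are allowed, where
\begin{equation}
\theta_k=\cos\frac{\pi}{k+2},
\end{equation}
and $L_*(G,\theta_kC)\le L^{(k)}(G,C)$. For no $J$ and $k$ can $\theta_k$ be
replaced by a larger constant.
\item\label{C}
Let $L$ be the true longitudinal response and $K=T(L)^+C$. If the operator norm
of $K$ is less than 1, then
\begin{equation}
\|L-L_*\|\le\frac{\|L-\Phi(L)\|}{1-\|K\|^2} .
\label{sat}
\end{equation}
\end{enumerate}
By \ref{A}, $\tr(\rho L_*)$ is the optimal lower bound on the longitudinal
contribution to the cross section for any target state $\rho$, and one hadronic
tensor attains all these bounds at once. In particular
\begin{equation}
R\ \ge\ \frac{1}{\eps}\,\frac{\bar L_*}{1-\bar L_*}
\label{Rmin}
\end{equation}
is optimal. Each iterate already gives a valid bound. By \ref{B}, twenty steps
decide whether data are allowed, and reproduce the optimal bound, up to a change
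of about $1\%$ in the interference terms $C$.

The tools in the proofs come from matrix analysis. Monotone iteration to an
extremal solution was used by Anderson, Morley and Trapp~\cite{AMT} for the
equation $X=A-BX^{-1}B^\dagger$, which is tied to Ando's theorem on the
numerical radius~\cite{Ando}. Versions with several blocks appear in
Refs.~\cite{RR,PZ}. The sine weights in the proof of \ref{B} go back to Fej\'er
and were used for operators in Ref.~\cite{HH}.

We need the Schur complement criterion~\cite{Albert}, which in our notation
states that for Hermitian $L$ and $Y$
\begin{equation}
\begin{pmatrix}T(L)&C\\ C^\dagger&Y\end{pmatrix}\ge0
\quad\Longleftrightarrow\quad
L\ \text{is regular and}\ Y\ge\Phi(L).
\label{schur}
\end{equation}
It implies a monotonicity property:
\begin{equation}
L'\le L\ \text{ and }\ L\ \text{regular}\quad\Longrightarrow\quad
L'\ \text{regular and }\ \Phi(L')\le\Phi(L).
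\label{mono}
\end{equation}
Indeed, the matrix in (\ref{schur}) is positive for $Y=\Phi(L)$. It stays
positive when $T(L)$ is replaced by the larger matrix $T(L')$, and a second use
of (\ref{schur}) gives (\ref{mono}).

To prove \ref{A}, suppose first that $H(L)\ge0$. Then $L$ is regular and
$L\ge\Phi(L)\ge0=L^{(0)}$. If $L^{(k)}\le L$, then (\ref{mono}) shows that
$L^{(k)}$ is regular and $L^{(k+1)}\le\Phi(L)\le L$. By induction all iterates
are regular and lie below $L$.

Conversely, suppose that all iterates are regular. Since $L^{(1)}\ge L^{(0)}$,
the sequence increases by (\ref{mono}). It is bounded because
$I_2\otimes L^{(k)}\le G$, so it has a limit $L_*$. From (\ref{schur}) we have
\begin{equation}
H_k=\begin{pmatrix}T(L^{(k)})&C\\ C^\dagger&L^{(k+1)}\end{pmatrix}\ge0 ,
\end{equation}
and $k\to\infty$ gives $H(L_*)\ge0$. The symmetry of $G$ and $C$ implies that
$\Phi(L)$ commutes with $\Pi$ whenever $L$ does. Hence $L_*$ commutes with
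$\Pi$, and the data are allowed. The first part of the proof gives $L_*\le L$
for every solution $L$. Finally,
$L_*\ge\Phi(L_*)\ge\Phi(L^{(k)})=L^{(k+1)}$ for all $k$, so that
$L_*=\Phi(L_*)$.

For \ref{B} we take the weights
\begin{equation}
p_j=\sqrt{\frac{2}{k+2}}\,\sin\frac{(j+1)\pi}{k+2},\qquad
\sum_{j=0}^kp_j^2=1,\qquad \sum_{j=0}^{k-1}p_jp_{j+1}=\theta_k ,
\end{equation}
and set $Y=\sum_{j=0}^kp_j^2L^{(j)}$ and
$D_j=\operatorname{diag}(p_jI_{2n},\,p_{j+1}I_n)$. Using $L^{(0)}=0$ we find
\begin{equation}
\sum_{j=0}^{k-1}D_jH_jD_j
+p_k^2\begin{pmatrix}T(L^{(k)})&0\\0&0\end{pmatrix}
=\begin{pmatrix}T(Y)&\theta_kC\\ \theta_kC^\dagger&Y\end{pmatrix}.
\end{equation}
Every term on the left is positive. Thus $(G,\theta_kC)$ is allowed, and its
least solution is at most $Y\le L^{(k)}$.

To see that $\theta_k$ is optimal, take $G=I_{2n}$, $C_x=cI_n$ and $C_y=0$.
Condition (\ref{H}) becomes $L(1-L)\ge c^2$, which can be met exactly when
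$|c|\le\frac12$. For $c=1/(2\cos\vartheta)$ with $\vartheta=\pi/(k+2)$ the
recursion gives
\begin{equation}
L^{(j)}=\frac{c\,\sin j\vartheta}{\sin(j+1)\vartheta}\,I_n .
\end{equation}
This is below $I_n$ for $j<k$ and equal to $I_n$ for $j=k$. The hypothesis of
\ref{B} therefore holds, while $\theta c\le\frac12$ requires
$\theta\le\theta_k$.

For \ref{C}, write $\Delta=L-L_*\ge0$, so that
$T(L_*)=T(L)+I_2\otimes\Delta$. Multiply $H(L_*)\ge0$ by $(-K^\dagger,I_n)$
from the left and by its adjoint from the right. With
$K^\dagger T(L)K=K^\dagger C=\Phi(L)$ this gives
\begin{equation}
0\le\Delta\le L-\Phi(L)+K^\dagger(I_2\otimes\Delta)K ,
\end{equation}
and taking norms we obtain (\ref{sat}).

The quantities in (\ref{sat}) have a direct meaning. Let
$\mathcal M_T=(\mathcal M_x,\mathcal M_y)$, and let $\mathcal P$ project on its
range, the final states that transverse photons can produce. Then
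\begin{equation}
K=\sqrt\eps\,\mathcal M_T^+\mathcal M_0,\qquad
L-\Phi(L)=\eps\,\mathcal M_0^\dagger(1-\mathcal P)\mathcal M_0 .
\end{equation}
If $\mathcal M_0=\mathcal M_TK_0$ for some matrix $K_0$ with
$\eps\|K_0\|^2<1$, it follows that $L=L_*$. The recursion then performs the
complete longitudinal--transverse separation at a single energy. A matrix $K_0$
exists in particular when there are at most $2n$ unobserved final states and
$\mathcal M_T$ has full rank. Exclusive $\pi\Delta$ production on the nucleon,
with four final spin states, meets this counting condition. This extends the
observation of Ref.~\cite{Diehl97} that one of the unpolarized bounds is
saturated when $\mathcal M_0$ is proportional to $\mathcal M_x$.

\section{Longitudinal structure functions of the nucleon}
\label{s:nucleon}

For spin $\frac12$ there are fifteen moments. Each moment $A$ is the coefficient
of its modulation in the cross section, relative to the constant unpolarized
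term. For a nonconstant modulation $f$ this is the quantity
$A^f=2\langle f\rangle$ of Ref.~\cite{Trento}. Table~\ref{t:moments} defines
reduced moments $u_i$, $w_i$, $t_i$.

\begin{table}[ht]
\caption{The moments $A$, the symbols for the reduced moments $A/D$, and the
largest allowed $|A|$ (derived in Sect.~\ref{s:range}). Subscripts give beam and
target polarization, the latter relative to the photon direction. The conversion
to the beam direction is given in Ref.~\cite{DS}.}
\label{t:moments}
\begin{ruledtabular}
\begin{tabular}{llll}
$A$&$A/D$&$D$&$\max|A|$\\ \hline
$A_{UT}^{\sin(\phi_h-\phi_S)}$&$t_1$&$1$&$1$\\
$A_{UU}^{\cos2\phi_h},\ A_{UL}^{\sin2\phi_h},\
A_{UT}^{\sin(\phi_h+\phi_S)},\ A_{UT}^{\sin(3\phi_h-\phi_S)}$
&$u_2,\ w_2,\ t_2,\ t_3$&$\eps$&$\eps$\\
$A_{LL},\ A_{LT}^{\cos(\phi_h-\phi_S)}$&$w_4,\ t_6$
&$\sqrt{1-\eps^2}$&$\sqrt{1-\eps^2}$\\
$A_{UU}^{\cos\phi_h},\ A_{UL}^{\sin\phi_h}$&$u_1,\ w_1$
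&$\sqrt{2(1+\eps)}$&$\sqrt{1+\eps}$\\
$A_{LU}^{\sin\phi_h},\ A_{LL}^{\cos\phi_h}$&$u_3,\ w_3$
&$\sqrt{2(1-\eps)}$&$\sqrt{1-\eps}$\\
$A_{UT}^{\sin\phi_S},\ A_{UT}^{\sin(2\phi_h-\phi_S)}$&$t_4,\ t_5$
&$\sqrt{2(1+\eps)}$&$\sqrt{(1+\eps)/2}$\\
$A_{LT}^{\cos\phi_S},\ A_{LT}^{\cos(2\phi_h-\phi_S)}$&$t_7,\ t_8$
&$\sqrt{2(1-\eps)}$&$\sqrt{(1-\eps)/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

In our axes $\rho=(1+\bm S\cdot\bm\sigma)/2$ with
$\bm S=\bigl(|\bm S_\perp|\cos(\phi_h-\phi_S),\,
-|\bm S_\perp|\sin(\phi_h-\phi_S),\,-S_\parallel\bigr)$.
Reflection symmetry requires $G_{xx}$, $G_{yy}$, $C_x$ and $L$ to commute with
$\sigma_y$, and $G_{xy}$ and $C_y$ to anticommute with it. Matching the
harmonics in (\ref{Sigma}) gives
\begin{equation}
\begin{split}
\tfrac12(G_{xx}+G_{yy})&=1-t_1\sigma_y,\\
\tfrac12(G_{xx}-G_{yy})&=u_2+(t_2-t_3)\,\sigma_y,\\
G_{xy}&=(w_2+iw_4)\,\sigma_z-(t_2+t_3+it_6)\,\sigma_x,\\
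C_x&=u_1+iu_3+\bigl[t_4-t_5+i(t_8-t_7)\bigr]\sigma_y,\\
C_y&=(w_1-iw_3)\,\sigma_z-\bigl[t_4+t_5-i(t_7+t_8)\bigr]\sigma_x .
\end{split}
\end{equation}

We pass to the eigenstates $|s\rangle=(1,is)/\sqrt2$ of $\sigma_y$, with
$s=\pm1$.\footnote{The usefulness of such transversity states for positivity
conditions is well known; see Ref.~\cite{Dmitrasinovic} and references therein.}
They obey $\langle s|\sigma_z|{-s}\rangle=1$ and
$\langle s|\sigma_x|{-s}\rangle=-is$. The matrix $L$ is diagonal in this basis,
with entries
\begin{equation}
L_s=\eps\,\frac{F_{UU,L}-s\,F_{UT,L}^{\sin(\phi_h-\phi_S)}}
{F_{UU,T}+\eps F_{UU,L}} .
\end{equation}
The matrix $H(L)$ splits into two blocks, spanned by the photon--nucleon states
$(x,s)$, $(y,-s)$, $(0,s)$:
\begin{equation}
\begin{pmatrix}\alpha_s&d_s&c_s\\ d_s^*&\beta_s&e_s\\ c_s^*&e_s^*&L_s
\end{pmatrix}\ge0,\qquad
\alpha_s=a_s-L_s,\qquad \beta_s=b_s-L_{-s},
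\label{blocks}
\end{equation}
where
\begin{equation}
\begin{split}
a_s&=1+u_2-s(t_1-t_2+t_3),\\
b_s&=1-u_2+s(t_1+t_2-t_3),\\
c_s&=u_1+s(t_4-t_5)+i\bigl[u_3+s(t_8-t_7)\bigr],\\
d_s&=w_2-st_6+i\bigl[w_4+s(t_2+t_3)\bigr],\\
e_s&=w_1-s(t_7+t_8)-i\bigl[w_3+s(t_4+t_5)\bigr].
\end{split}
\end{equation}
The two blocks are coupled, because each contains both unknowns. Where the
denominator is nonzero, the recursion (\ref{rec}) reads
\begin{equation}
L_s\ \longmapsto\
\frac{|c_s|^2\beta_s+|e_s|^2\alpha_s-2\re(c_s^*d_se_s)}
{\alpha_s\beta_s-|d_s|^2} .
\label{rec-nucleon}
\end{equation}

The whole region for $(L_+,L_-)$ is also explicit. Take the Schur complement of
$\beta_s$ in (\ref{blocks}), and require the smaller eigenvalue of the resulting
$2\times2$ matrix to be nonnegative. One finds that (\ref{blocks}) is equivalent
to $\beta_s\ge0$ and
\begin{equation}
\left[\left(L_s-\frac{a_s}{2}+\frac{|d_s|^2-|e_s|^2}{2\beta_s}\right)^{2}
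+\left|c_s-\frac{d_se_s}{\beta_s}\right|^2\right]^{1/2}
\le\ \frac{a_s}{2}-\frac{|d_s|^2+|e_s|^2}{2\beta_s} .
\label{region}
\end{equation}
For $\beta_s=0$ one must have $d_s=e_s=0$, and the terms containing $\beta_s$
are dropped. The conditions for $s=+$ and $s=-$ together define a compact convex
region, every point of which is realized by a hadronic tensor with the given
moments. Its images under (\ref{R}) and under
\begin{equation}
\frac{F_{UT,T}^{\sin(\phi_h-\phi_S)}}{F_{UU,T}}
=\frac{t_1+(L_+-L_-)/2}{1-\bar L}
\end{equation}
are the exact ranges of $R$ and of the Sivers asymmetry for transverse
photons.\footnote{The region has a least point $L_*$, but in general no greatest
one. For $c_s=e_s=0$ and $a_s=b_s=1$ its upper boundary is a hyperbola,
$(1-L_+)(1-L_-)=\max_s|d_s|^2$. Upper bounds are therefore found by maximizing
the quantity of interest over (\ref{region}), or over (\ref{H}) for higher
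spin.}

If the target spin moments vanish and $L_+=L_-$, Eq.~(\ref{region}) reduces to
the bounds (3)--(5) of Ref.~\cite{Diehl97}. The restrictions on the two
longitudinal terms in Sect.~7 of Ref.~\cite{DS} correspond to the transverse
$2\times2$ part of (\ref{blocks}) together with $L_s\ge0$.

The difference can be as large as possible. Let $t_4$ be the only nonzero
moment. Those earlier conditions then admit the whole square $0\le L_\pm\le1$,
whereas (\ref{blocks}) requires
\begin{equation}
L_s\ge t_4^2\left(\frac1{1-L_+}+\frac1{1-L_-}\right).
\end{equation}
By convexity $\bar L(1-\bar L)\ge2t_4^2$, an inequality of Soffer--Teryaev
type~\cite{ST}, and equality forces $L_+=L_-$. At $t_4^2=1/8$ the region is the
single point $L_\pm=\frac12$.

In general the limit of (\ref{rec-nucleon}) cannot be replaced by a formula in
radicals. To show this, take
\begin{equation}
u_1=w_1=\tfrac27,\qquad u_2=w_3=-\tfrac17,\qquad t_4=t_5=\tfrac1{14},
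\end{equation}
with all other moments zero. In units of $2/7$ we have $a_s=3$, $b_s=4$,
$c_s=1$, $d_s=0$, $e_+=1$ and $e_-=1+i$. In the same units
$(L_+,L_-)=(1,7/5)$ satisfies (\ref{blocks}), so the data are allowed. By
\ref{A}, the least point $(\xi,\eta)$ solves
\begin{equation}
\xi=\frac1{3-\xi}+\frac1{4-\eta},\qquad
\eta=\frac1{3-\eta}+\frac2{4-\xi} .
\end{equation}
The first equation gives $\eta=4-(3-\xi)/(3\xi-\xi^2-1)$, and the second then
becomes
\begin{equation}
p(\xi)=5\xi^5-53\xi^4+212\xi^3-396\xi^2+341\xi-108=0 .
\end{equation}

Modulo 2 this polynomial is $\xi(\xi^4+\xi^3+1)$, with an irreducible quartic
factor. Modulo 7 its values at $0,\dots,6$ are $4,1,5,4,5,4,5$, so it has no
rational root. Hence $p$ is irreducible over the rationals. Modulo 5,
\begin{equation}
z^5p(1/z)\equiv2z(z+1)(z^3+2z^2+1),
\end{equation}
and the cubic factor has no root. Dedekind's theorem, by which the degrees of
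the factors in such a square-free reduction are the cycle lengths of an element
of the Galois group, then provides a 3-cycle. A transitive subgroup of $S_5$
with a 3-cycle contains $A_5$ and is not solvable.

The sum $\xi+\eta$ is not rational, since otherwise $\xi$ would satisfy a cubic
equation. It therefore generates the same field of degree five as $\xi$, and
$\bar L_*=(\xi+\eta)/7$ is not expressible in radicals. For these data,
(\ref{Rmin}) is strictly stronger than every valid lower bound on $\eps R$ built
from the reduced moments by rational operations and roots.

\section{Range of the individual moments}
\label{s:range}

It remains to derive the last column of Table~\ref{t:moments}. These one-moment
limits are elementary, and several of them follow from the known inequalities
in Refs.~\cite{Dmitrasinovic,DS}.

The seven moments contained in $G$ are restricted only by $G\ge0$. This
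condition is necessary by (\ref{H}), and it is sufficient with $C=0$ and $L=0$.
It reads
\begin{equation}
\Bigl[(u_2-st_1)^2+(w_2-st_6)^2+\bigl(w_4+s(t_2+t_3)\bigr)^2\Bigr]^{1/2}
\le1+s(t_2-t_3).
\end{equation}
Adding the cases $s=\pm$ and using the triangle inequality bounds $|u_2|$,
$|t_1|$, $|w_2|$, $|t_6|$ and $|w_4|$ by 1. Each bound is attained with the
other moments zero. Keeping only the last square gives $|t_2|\le(1+w_4)/2$ and
$|t_3|\le(1-w_4)/2$, and these reach 1 for $w_4=1$ and $w_4=-1$ respectively.

For the eight moments contained in $C$, set $N_s=(|c_s|^2+|e_s|^2)^{1/2}$. The
$2\times2$ minors of (\ref{blocks}) give $N_s^2\le L_s(\alpha_s+\beta_s)$. Since
$\sum_sL_s=2\bar L$ and $\sum_s(\alpha_s+\beta_s)=4(1-\bar L)$, the
Cauchy--Schwarz inequality yields
\begin{equation}
(N_++N_-)^2\le8\bar L(1-\bar L)\le2 .
\end{equation}
Conversely, let $N_++N_-=\sqrt2$. Put $L_s=N_s/\sqrt2$ and take the block
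(\ref{blocks}) to be $\zeta_s\zeta_s^\dagger/L_s$ with
$\zeta_s=(c_s,e_s,L_s)^T$, or zero if $N_s=0$. These blocks are positive and
correctly normalized. By convexity, $N_++N_-\le\sqrt2$ is the exact joint range
of the eight moments.

Each of $u_1,u_3,w_1,w_3$ is, up to a sign, the average over $s$ of one real
component of $(c_s,e_s)$. Its maximum is therefore $1/\sqrt2$. Next,
$t_4=\frac14\sum_ss\,(\re c_s-\im e_s)$ has the maximum $1/2$, and the same
holds for $t_5,t_7,t_8$. Multiplying by $D$ completes the table.

Only the $\sin(\phi_h-\phi_S)$ moment thus has the range $[-1,1]$. Twelve
moments have a smaller range, while $A_{UU}^{\cos\phi_h}$ and
$A_{UL}^{\sin\phi_h}$ can exceed 1. The latter is possible because of the
accompanying $\cos2\phi_h$ term, which is absent in the example of
Ref.~\cite{Trento}.

All results hold at fixed kinematics and after integration over any range of
hadron energy and $|\bm P_{h\perp}|$. For unnormalized data, a sum of solutions
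of (\ref{H}) solves the summed problem, so finer bins can only improve the lower
bound; for an unpolarized target this was noted in Ref.~\cite{Diehl97}. The
bound starts at second order in $C$, and it is weak when the interference
moments are at the percent level. Because it is optimal, any stronger statement
requires dynamical input, further observables or a second beam energy.

\end{document}
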